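\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\Sd}{{S^{d-1}}}
\newcommand{\LS}{{L^2(\Sd)}}
\newcommand{\LD}{{L^\infty(D)}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\ph}{\,\cdot\,}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Uniqueness in nonlinear inverse medium scattering\\ by time reversal}
\author{Claude}
\date{Autonomous unpublished manuscript}
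\maketitle

\begin{abstract}
  We give a short proof of the theorem of Griesmaier, Kn\"oller, and
  Mandel that a generalized Kerr-type refractive index with bounded
  measurable coefficients is determined by its nonlinear far field
  operator at one wave number, in dimensions two and three.
  A purely imaginary perturbation of a real-valued wave does not change
  its intensity to first order, so it propagates in the linear medium
  obtained by freezing the refractive index at that wave.
  Time reversal identifies such waves and perturbations from the data.
  This reduces the theorem to its classical linear case and treats all
  terms of the nonlinearity at once.
\end{abstract}

{\small\noindent
  Mathematics subject classifications (MSC2020): 35R30, (35J61, 35P25)
  \\\noindent
  Short title: Nonlinear inverse scattering by time reversal
}

\section{Introduction}
\label{sec:Introduction}
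A wave of high intensity changes the refractive index of the material
that it passes through.
For time-harmonic waves this leads to the nonlinear Helmholtz equation
$\Delta u+k^2(1+q(x,|u|))u=0$, the standard example being the Kerr law
$q=q_0+q_1|u|^2$ of nonlinear optics.
This article concerns the inverse problem of determining a real-valued,
compactly supported contrast $q$ from the far field patterns produced by
small incident waves at a fixed wave number.

For linear media, uniqueness goes back to \cite{Nac88,Nov88,Ram88} in
three dimensions and to \cite{Buk08,BlaImaYam15} in two dimensions.
Following earlier nonlinear results in \cite{Fur20,Jal04}, Griesmaier,
Kn\"oller, and Mandel \cite[Thm.~3.1]{GriKnoMan22} proved uniqueness
when $q$ is a finite sum of real powers of $|u|$ with bounded measurable
coefficients.
They obtain the lowest order coefficient from the linear theorem and the
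others by induction.
Their induction step estimates the difference of two solutions through
an auxiliary scattering problem, derives an integral identity from
Rellich's lemma and Green's formula, extracts and polarizes its leading
term, and concludes by Runge approximation and the completeness of
products of solutions.
Higher order linearization is another route to power-type nonlinearities
(see \cite{FeiOks20,LasLiiLinSal21,LiiLinSalTyn22}).
It gives a very short argument and a reconstruction formula for the pure
Kerr contrast $q=q_1|u|^2$ \cite{ElMLasLiiPohTyn26}, where the linear
part is absent and the linearized waves are plane waves.

We prove the full uniqueness theorem of \cite{GriKnoMan22} without the
induction and without any of the tools of the induction step.
The idea is to differentiate the far field operator once, at a
real-valued total field $a$ and in purely imaginary directions.
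The result is the far field operator of the \emph{linear} medium with
contrast $q(\ph,|a|)$.
The linear theorem then determines this contrast, and with it the
field~$a$.
Besides the unique solvability of the linear direct problem, we use only
the inverse function theorem and the statement of the linear uniqueness
theorem.
The latter is a special case of the result to be proved, and it is
quoted in \cite{GriKnoMan22} as well.
No lemma from that work is needed.

Several ingredients have a history.
Linearization at nonzero solutions was introduced in \cite{Isa93} and
developed for real semilinear elliptic equations in
\cite{IsaNac95,IsaSyl94}.
Closest in method are \cite{JohNurSal23,JohNurSal25}, which recover
general real nonlinearities near a given solution from boundary data.
There the linearized equation yields the derivative of the nonlinearity
along an unknown solution, whereas the imaginary directions used here
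yield the contrast itself.
The decoupling of real and imaginary perturbations is familiar from the
stability theory of ground states of nonlinear Schr\"odinger equations
\cite{Wei85}.
The time reversal identity that we use is classical for linear media,
and we construct real-valued fields by Bochner's averaging argument
\cite{Boc45}.

Section~\ref{sec:Setting} sets up the direct problem and computes the
derivative in imaginary directions.
Section~\ref{sec:TimeReversal} discusses time reversal, and
Section~\ref{sec:InverseProblem} contains the uniqueness theorem,
followed by a remark on more general material laws.

\section{The nonlinear scattering problem}
\label{sec:Setting}
We fix $d\in\{2,3\}$, a wave number $k>0$, and a bounded open set
$D\subset\Rd$.
A function $Q\in\LD$ is called \emph{admissible} if it is real-valued
and $\essinf Q>-1$.
All contrasts are extended by zero outside $D$.

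\begin{assumption}
  \label{ass:Kerr}
  The contrast is of \emph{generalized Kerr type}, i.e.,
  \begin{equation*}
    q(x,s) \,=\, q_0(x)+\sum_{l=1}^L q_l(x)s^{\alpha_l} \,,
    \qquad x\in D\,,\; s\geq 0\,,
  \end{equation*}
  where $q_0$ is admissible, $q_1,\ldots,q_L\in\LD$ are real-valued, and
  $0<\alpha_1<\cdots<\alpha_L<\infty$.
\end{assumption}

Let $\Phi_k(x)=\frac{\rmi}{4}H_0^{(1)}(k|x|)$ for $d=2$ and
$\Phi_k(x)=e^{\rmi k|x|}/(4\pi|x|)$ for $d=3$.
We use the bounded linear operators $H:\LS\to\LD$, $H^*:\LD\to\LS$, and
$K:\LD\to\LD$ given by
\begin{gather*}
  (Hg)(x) \,:=\, \int_\Sd g(\theta)e^{\rmi kx\cdot\theta}\dif s(\theta)\,,
  \qquad
  (H^*f)(\theta) \,:=\, \int_D f(y)e^{-\rmi k\theta\cdot y}\dif y\,,\\
  (Kf)(x) \,:=\, k^2\int_D\Phi_k(x-y)f(y)\dif y \,.
\end{gather*}
The scattering problem asks for a solution of
$\Delta u+k^2(1+q(\ph,|u|))u=0$ in $\Rd$ that is the sum of the Herglotz
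incident field $Hg$ and a radiating field.
We work with its usual Lippmann-Schwinger form
\begin{equation}
  \label{eq:LS}
  u \,=\, Hg+KN(u) \quad\text{in }\LD\,,
  \qquad\text{where } N(u):=q(\ph,|u|)u \,.
\end{equation}
The \emph{far field pattern} of the scattered field $KN(u)$ is
$k^2H^*N(u)$.

\begin{remark}
  For an admissible linear contrast $Q$ the operator $I-KQ$ is an
  isomorphism of~$\LD$.
  This is the standard consequence of the compactness of $K$ and of
  uniqueness for the linear direct problem (see, e.g.,
  \cite[Ch.~8]{ColKre19} or \cite[Thm.~7.13]{Kir21}).
  We denote the total field and the far field pattern for the density
  $h\in\LS$ by
  \begin{equation*}
    U_Qh \,:=\, (I-KQ)^{-1}Hh
    \qquad\text{and}\qquad
    F_Qh \,:=\, k^2H^*(Q\,U_Qh)\,.
  \end{equation*}
  The operators $U_Q$ and $F_Q$ are complex linear.\hfill$\lozenge$
\end{remark}

Derivatives of nonlinear maps are always taken over the real numbers.
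For $\alpha>0$ the function $z\mapsto|z|^\alpha z$ is $C^1$ on
$\C\cong\R^2$, with derivative $O(|z|^\alpha)$.
As this derivative is uniformly continuous on bounded sets,
$N:\LD\to\LD$ is $C^1$, and $N'(0)v=q_0v$.
Hence the derivative of $I-KN$ at zero is the isomorphism $I-Kq_0$.
By the inverse function theorem, $I-KN$ is a $C^1$-diffeomorphism from
some ball $\{\|u\|_\LD<\delta\}$ onto a neighborhood of zero.
We take $\delta$ so small that $q(\ph,|u|)$ is admissible for all $u$ in
this ball.

Thus, for every sufficiently small $g\in\LS$, equation \eqref{eq:LS} has
exactly one solution $u=U(g)$ with $\|u\|_\LD<\delta$.
The \emph{nonlinear far field operator} is
\begin{equation*}
  F(g) \,:=\, k^2H^*N(U(g)) \,.
\end{equation*}
Since small solutions are unique, it agrees near zero with the operator
studied in \cite{GriKnoMan22}.
The maps $U$ and $F$ are $C^1$ and vanish at zero, where their
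derivatives are $U_{q_0}$ and $F_{q_0}$.

The following observation is the core of the argument.

\begin{lemma}
  \label{lmm:Frozen}
  Suppose that $a=U(g)$ is real-valued, and let $Q:=q(\ph,|a|)$ and
  $h\in\LS$.
  If one of the functions $U'(g)h$ and $U_Qh$ is purely imaginary, then
  $F'(g)h=F_Qh$.
\end{lemma}

\begin{proof}
  If $v\in\LD$ is purely imaginary, then $|a+tv|=|a-tv|$ for $t\in\R$,
  and therefore
  \begin{equation}
    \label{eq:Frozen}
    N'(a)v
    \,=\, \lim_{t\to0}\frac{N(a+tv)-N(a-tv)}{2t}
    \,=\, \lim_{t\to0}q(\ph,|a+tv|)v
    \,=\, Qv \,.
  \end{equation}
  The functions $U'(g)h$ and $U_Qh$ are the unique solutions of
  $v=Hh+KN'(a)v$ and $v=Hh+KQv$, respectively.
  By \eqref{eq:Frozen}, a purely imaginary solution $v$ of either
  equation solves the other one.
  So both functions equal $v$, and
  $F'(g)h=k^2H^*N'(a)v=k^2H^*(Qv)=F_Qh$.
\end{proof}

\section{Time reversal and standing waves}
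\label{sec:TimeReversal}
Reversing time amounts to conjugating the total field.
We express this operation in terms of $F$.
The fundamental solution satisfies the classical identity
\begin{equation}
  \label{eq:ImPhi}
  \Phi_k(x)-\ol{\Phi_k(x)}
  \,=\, c\int_\Sd e^{\rmi kx\cdot\theta}\dif s(\theta)
\end{equation}
with $c=\rmi/(4\pi)$ for $d=2$ and $c=\rmi k/(8\pi^2)$ for $d=3$, because
the integral equals $2\pi J_0(k|x|)$ and $4\pi\sin(k|x|)/(k|x|)$,
respectively.
Writing $(Jg)(\theta):=\ol{g(-\theta)}$, we have $\ol{Hg}=HJg$ and
$H^*\ol f=JH^*f$.
We define the \emph{time reversal operator} by
\begin{equation*}
  R(g) \,:=\, J\bigl(g+cF(g)\bigr) \,,
\end{equation*}
and correspondingly $R_Q:=J(I+cF_Q)$ for admissible $Q$.
Then $R$ is $C^1$ near zero, with $R(0)=0$ and $R'(0)=R_{q_0}$.

\begin{lemma}
  \label{lmm:Reversal}
  For all sufficiently small $g$,
  \begin{equation}
    \label{eq:Reversal}
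    \ol{U(g)} \,=\, U(R(g)) \qquad\text{and}\qquad R(R(g)) \,=\, g \,.
  \end{equation}
  Likewise, $\ol{U_Qh}=U_QR_Qh$ and $R_Q^2h=h$ for all admissible $Q$ and
  all $h\in\LS$.
\end{lemma}

\begin{proof}
  Let $u:=U(g)$ and $f:=N(u)$.
  Since $q$ is real-valued, $\ol f=N(\ol u)$.
  From \eqref{eq:ImPhi} we get $Kf=\ol{K\ol f}+cHF(g)$.
  Inserting this into \eqref{eq:LS} and conjugating gives
  \begin{equation*}
    \ol u \,=\, HR(g)+KN(\ol u) \,.
  \end{equation*}
  As $\|\ol u\|_\LD<\delta$, this means that $\ol u=U(R(g))$.
  Consequently $F(R(g))=k^2H^*\ol f=JF(g)$, and
  $R(R(g))=g+(c+\ol c)F(g)=g$.
  The same computation applies to $N(u)=Qu$, where no smallness is
  required.
\end{proof}

In particular, fixed points of $R$ generate real-valued total fields,
i.e., \emph{standing waves}.
In the linear case $R_Q$ is a conjugate linear involution, so that
$\frac12(h+R_Qh)$ and $\frac1{2\rmi}(h-R_Qh)$ are fixed points for
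every $h$.
Accordingly,
\begin{equation}
  \label{eq:Span}
  \LS \,=\, X_Q+\rmi X_Q \,,
  \qquad\text{where } X_Q:=\{h\in\LS \;|\; R_Qh=h\} \,.
\end{equation}
The fixed points of $R_{q_0}$ persist in the nonlinear medium.

\begin{lemma}
  \label{lmm:Standing}
  For each $h\in X_{q_0}$ there is a $C^1$-curve $g_t=th+o(t)$, defined
  for small $t\in\R$, such that $R(g_t)=g_t$.
\end{lemma}

\begin{proof}
  The map $\Psi(g):=\frac12\bigl(g+R_{q_0}R(g)\bigr)$ has $\Psi(0)=0$ and
  $\Psi'(0)=I$, so it is a $C^1$-diffeomorphism near zero.
  Since $R$ and $R_{q_0}$ are involutions, $\Psi(R(g))=R_{q_0}\Psi(g)$.
  For $g_t:=\Psi^{-1}(th)$ we obtain $\Psi(R(g_t))=th=\Psi(g_t)$, and
  hence $R(g_t)=g_t$.
\end{proof}

\section{Uniqueness for the inverse scattering problem}
\label{sec:InverseProblem}
We first state the classical result for linear media.

\begin{theorem}[Linear uniqueness]
  \label{thm:Linear}
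  If $Q_1$ and $Q_2$ are admissible and $F_{Q_1}=F_{Q_2}$, then
  $Q_1=Q_2$.
\end{theorem}

For $d=3$ see \cite{Nac88,Nov88,Ram88} or \cite[Thm.~7.28]{Kir21}.
For $d=2$ see \cite{Buk08} and, for bounded measurable contrasts,
\cite[Thm.~2.2]{BlaImaYam15}.
The two-dimensional references use Cauchy data, and it is well known
that $F_Q$ determines these on any ball containing $\ol D$.

Next we show that the data determine every small standing wave, together
with the contrast that it induces.
A superscript $(j)$ indicates the objects that belong to the
contrast~$q^{(j)}$.

\begin{proposition}
  \label{pro:Key}
  Let $q^{(1)}$ and $q^{(2)}$ satisfy Assumption~\ref{ass:Kerr} and have
  the same far field operator $F$ near zero, hence the same $R$.
  If $g$ is sufficiently small and $R(g)=g$, then
  $U^{(1)}(g)=U^{(2)}(g)=:a$ and
  \begin{equation}
    \label{eq:Key}
    q^{(1)}(\ph,|a|) \,=\, q^{(2)}(\ph,|a|) \qquad\text{a.e.\ in } D\,.
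  \end{equation}
\end{proposition}

\begin{proof}
  By \eqref{eq:Reversal} both fields $a_j:=U^{(j)}(g)$ are real-valued.
  Let $Q_j:=q^{(j)}(\ph,|a_j|)$, and let $h\in\rmi X_{Q_1}$, i.e.,
  $R_{Q_1}h=-h$.
  Then $U_{Q_1}h$ is purely imaginary by Lemma~\ref{lmm:Reversal}, and
  Lemma~\ref{lmm:Frozen} gives $F'(g)h=F_{Q_1}h$.
  It follows that $R'(g)h=R_{Q_1}h=-h$.
  Differentiating the first identity in \eqref{eq:Reversal} for the
  second medium at $g=R(g)$, we find that
  \begin{equation*}
    \ol{(U^{(2)})'(g)h} \,=\, (U^{(2)})'(g)R'(g)h \,=\, -(U^{(2)})'(g)h \,.
  \end{equation*}
  So Lemma~\ref{lmm:Frozen} applies to the second medium, too, and
  $F_{Q_2}h=F'(g)h=F_{Q_1}h$.

  By \eqref{eq:Span} and complex linearity, $F_{Q_1}=F_{Q_2}$.
  Theorem~\ref{thm:Linear} yields $Q_1=Q_2$.
  Finally, \eqref{eq:LS} says that $a_j=U_{Q_j}g$, whence $a_1=a_2$.
\end{proof}

We can now prove the theorem of Griesmaier, Kn\"oller, and Mandel.

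\begin{theorem}
  \label{thm:Main}
  Let $q^{(1)}$ and $q^{(2)}$ satisfy Assumption~\ref{ass:Kerr}.
  If $F^{(1)}=F^{(2)}$ in a neighborhood of zero in $\LS$, then
  $q^{(1)}(x,\ph)=q^{(2)}(x,\ph)$ for a.e.\ $x\in D$.
\end{theorem}

\begin{proof}
  Let $E$ be the measurable set of all $x\in D$ with
  $q^{(1)}(x,\ph)\neq q^{(2)}(x,\ph)$.
  For $x\in E$ the difference of these functions is a nontrivial finite
  sum of powers.
  Its lowest order term dominates near zero, so it has no zeros in some
  interval $(0,s_x)$.

  Write $q_0:=q_0^{(1)}$.
  Given $h\in X_{q_0}$, take $g_t$ from Lemma~\ref{lmm:Standing} and set
  $a_t:=U^{(1)}(g_t)$.
  Then $a_t/t\to U_{q_0}h$ in $\LD$ as $t\to0$, and in particular
  $a_t\to 0$.
  Applying \eqref{eq:Key} to the sequence $a_{1/n}$, we see that for
  a.e.\ $x\in E$ we have $a_{1/n}(x)=0$ for all large $n$.
  Hence $U_{q_0}h=0$ a.e.\ in~$E$, and by \eqref{eq:Span} this holds for
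  every $h\in\LS$.

  The admissible contrast $Q:=q_0+\mathbf{1}_E$ therefore satisfies
  $Q\,U_{q_0}=q_0U_{q_0}$.
  Thus $U_Q=U_{q_0}$ and $F_Q=F_{q_0}$, and Theorem~\ref{thm:Linear}
  shows that $E$ has measure zero.
\end{proof}

\begin{remark}[More general material laws]
  \label{rem:General}
  The exponents of the two media were not assumed to agree, and the
  power structure can be dropped altogether.
  Let $q:D\times[0,1]\to\R$ be measurable in $x$ and continuous in $s$,
  with $q_0:=q(\ph,0)$ admissible.
  Suppose that the functions $z\mapsto q(x,|z|)z$, $x\in D$, are $C^1$ on
  the unit disk, and that their derivatives have a common modulus of
  continuity.
  Then $N$ is $C^1$ near zero and $q(\ph,s)\to q_0$ uniformly as
  $s\to0$, so everything up to Proposition~\ref{pro:Key} holds with the
  same proofs.
  If two such media have the same far field operator near zero, then for
  a.e.\ $x\in D$ the functions $q^{(1)}(x,\ph)$ and $q^{(2)}(x,\ph)$ agree
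  on some interval $[0,s_x)$ with $s_x>0$.

  To see this, let $E$ be the set of points where the claim fails, which
  is measurable by continuity in $s$, and define $a_t$ as above.
  By \eqref{eq:LS}, $a_t(x)$ is continuous in $(t,x)$.
  Outside a single null set, \eqref{eq:Key} holds with $a=a_t$ for all
  small rational $t$, and hence for all small $t$.
  Wherever $(U_{q_0}h)(x)\neq0$, the values $|a_t(x)|$ fill an interval
  $[0,s_x)$.
  So again $U_{q_0}h=0$ a.e.\ in $E$, and the proof ends as before.
  This covers, e.g., saturable laws $q_0+q_1s^2/(1+q_2s^2)$ with bounded
  real coefficients and $q_2\geq0$.\hfill$\lozenge$
\end{remark}

\section*{Conclusions}
The nonlinear far field operator contains the linear far field operators
of all media obtained by freezing the refractive index at a small
standing wave.
Uniqueness for generalized Kerr-type media therefore follows from
uniqueness for linear media, with no need to separate the terms of the
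nonlinearity in the data.
The argument depends on the contrast being real-valued, as is assumed in
\cite{GriKnoMan22}, and it does not apply to absorbing media.

\end{document}
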